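\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{\textbf{On relations among traces of matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_{n,m}$ be the ring of invariants of $m$ matrices of size $n$ under simultaneous conjugation, in characteristic $0$. In the 1970s Procesi and Razmyslov described all relations among traces, and Razmyslov showed that generators of degree $\le n^2$ suffice. We bound the degrees of the defining relations, for all $m$ at once. For $n=3$ the ideal of relations is generated in degree $\le 12$, and this is sharp. For $n\ge3$ it is generated in degree $\le n(n+1)(2n+1)/6$, and for large $m$ relations of degree at least $n(n+1)$ are needed. We also treat multisymmetric polynomials. There the known lower bound $2n$, which is exact for $n=2,3$, turns out not to be exact in general: the degree of the defining relations grows faster than any linear function of $n$.

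\medskip
\noindent{\bf Keywords:} matrix invariant; trace identity; multisymmetric polynomial; character variety; defining relation\\
{\bf MSC2020:} 16R30, 13A50, 13D02
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $0$, and let $X_1,\ldots,X_m$ be generic $n\times n$ matrices. The {\it trace algebra} $R_{n,m}$ is the $K$-algebra generated by the traces of words in the $X_i$, graded by the length of words. It is the ring of polynomial invariants of $m$-tuples of matrices under simultaneous conjugation. Put
\begin{equation}\label{eq:Lambda}
\Lambda_k(a_1,\ldots,a_k)=\sum_{\sigma\in\mathfrak{S}_k}\sgn(\sigma)\prod_{(i_1\cdots i_s)}\tr(a_{i_1}\cdots a_{i_s}),
\end{equation}
where the product runs over the cycles of $\sigma$. Procesi \cite{Pr76} and Razmyslov \cite{Ra74} proved that the relations among the traces of nonempty cyclic words are generated by the {\it fundamental identities}
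\begin{equation}\label{eq:fund}
\Lambda_{n+1}(w_0,\ldots,w_n)=0,\qquad w_0,\ldots,w_n\ \text{nonempty words}.
\end{equation}

This presentation is infinite. For the generators it is known where to stop. Let $N(n)$ be the {\it Nagata--Higman number}, the least $N$ such that the identity $x^n=0$ implies $x_1\cdots x_N=0$ in nonunital associative $K$-algebras. Traces of words of length $\le N(n)$ generate $R_{n,m}$, and for large $m$ shorter words do not suffice; see \cite{Fo91}. One has
\begin{equation}\label{eq:N}
\frac{n(n+1)}{2}\le N(n)\le n^2,\qquad N(2)=3,\quad N(3)=6,\quad N(4)=10.
\end{equation}
The inequalities are due to Kuzmin \cite{Ku75} and Razmyslov \cite{Ra74}; for the values see \cite{Fo91,VL93}.

Much less is known about the relations; we refer to the survey \cite{Dr07}. Take a minimal homogeneous generating set of $R_{n,m}$, and a minimal homogeneous generating set for its ideal of relations. Let $r(n)$ be the supremum, over all $m$, of the degrees of these relations. Since $R_{1,m}$ is a polynomial ring, we put $r(1)=0$. The following is the degree part of the classical problem of presenting $R_{n,m}$.

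\begin{prob}\label{prob:main}
Find $r(n)$. In particular, decide which of the identities {\rm(\ref{eq:fund})} suffice to define $R_{n,m}$.
\end{prob}

For $n=2$, Drensky \cite{Dr03} gave the defining relations for all $m$, and $r(2)=6$. For $n=3$, a minimal generating set was found by Abeasis and Pittaluga \cite{AP89}. Two $3\times3$ matrices satisfy a single relation, of degree $12$ \cite{Te86,Na02,ADS06}. Hoge \cite{Ho12} settled three $3\times3$ matrices by computer, and Benanti and Drensky \cite{BD08} found the relations of lowest degree for all $m$. The case of two $4\times4$ matrices was completed recently by Eshmatov, Garc\'ia-Mart\'inez and Turdibaev \cite{EGT25}. As far as we know, $r(n)$ had not been determined for any $n\ge3$.

As for general bounds, a theorem of Derksen \cite{De04} on reductive groups, combined with (\ref{eq:N}), gives a bound of order $mn^4$. A polarization argument, which Snowden \cite{Sn14} used for finite groups, allows one to replace $m$ by $O(n^2)$, giving a bound of order $n^6$.

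If the $X_i$ are generic {\it diagonal} matrices, their traces generate the ring of {\it multisymmetric polynomials}, that is, the coordinate ring of the $n$-th symmetric power of $K^m$. Let $r'(n)$ be the analogue of $r(n)$ for these rings. It was known that $2n\le r'(n)\le n^2-n+2$ for $n\ge2$. The upper bound is due to Domokos \cite{Do09}. The lower bound is due to Domokos and Pusk\'as \cite{DP12}, who also proved $r'(3)=6$.

We prove the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[\rm(a)] For each $n\ge2$,
$$2N(n)\le r(n)\le\max\{2N(n),\ N(n)-1+r(n-1)\}.$$
Consequently $r(3)=12$, $r(4)\in\{20,21\}$, and for all $n\ge3$,
$$n(n+1)\le r(n)\le\frac{n(n+1)(2n+1)}{6}.$$
\item[\rm(b)] For each $n\ge3$ we have $r'(n)\le\frac{n(n-1)}{2}+3$. On the other hand $r'(273)\ge600>2\cdot273$, and there is a constant $c>0$ such that for all large $n$,
$$r'(n)\ge\frac{c\,n\log n}{(\log\log n)^2}.$$
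\end{enumerate}
\end{thm}

Thus Problem \ref{prob:main} is solved for $n=3$. For $n\ge4$ we do not find the exact value of $r(n)$, and we do not know whether $r(n)=2N(n)$ always holds. Part (b) shows that the corresponding equality fails for diagonal matrices. The upper bound still gives an explicit finite presentation for every $n$ and $m$.

\begin{cor}\label{cor:main}
Let $n\ge2$ and $B\ge r(n)$. For instance, one may take $B=12$ if $n=3$, and $B=n(n+1)(2n+1)/6$ for any $n\ge3$. Let $m$ be arbitrary.
\begin{enumerate}
\item[\rm(a)] The algebra $R_{n,m}$ is presented by the generators $\tr(w)$, for $w$ a nonempty cyclic word of length $\le B$, and the identities {\rm(\ref{eq:fund})} with $|w_0|+\cdots+|w_n|\le B$.
\item[\rm(b)] The coordinate ring of the ${\rm SL}_n$-character variety of the free group of rank $m$ is generated by traces of positive words of length $\le N(n)$. Its ideal of relations is generated by the relations $\det X_i=1$, together with relations of degree $\le r(n)$, each involving at most $r(n)$ of the $X_i$.
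\end{enumerate}
\end{cor}

The method comes from the work of Chen \cite{Ch22} on Kauffman bracket skein algebras of planar surfaces, which quantize the ${\rm SL}_2$ case of Corollary \ref{cor:main} (b). Chen {\it chops up} a long arc of a knot, replacing it by a combination of shorter arcs with closed curves as coefficients. He shows that chopping either of two disjoint arcs has the same effect. Since a skein relation takes place at one crossing, a long knot always has an arc that can be chopped away from that crossing. This bounds the relations by twice the length of a choppable arc. A bound of a similar shape, for finite groups, was proved homologically by Derksen \cite{De04}.

We chop up words in the same way. The new difficulty is that a fundamental identity involves $n+1$ words, and all of them may be too short to be chopped. We show that such an identity can only cause trouble if the kernel of $R_{n,m}\to R_{n-1,m}$ needs a generator of high degree. This leads to an induction on $n$. For diagonal matrices, resultants show that such generators really exist.

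Section 2 fixes notation and identifies the space of minimal relations. Section 3 constructs the chopping-up map, and Section 4 studies its effect on the fundamental identities. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section 5. The proof of Lemma \ref{lem:H}, which uses the syzygies of determinantal ideals, is postponed to Section 6.

\section{Set up}

We treat two cases together. In the {\it general case}, $F=K\langle x_1,\ldots,x_m\rangle$ and the $X_i$ are generic $n\times n$ matrices. In the {\it diagonal case}, $F=K[x_1,\ldots,x_m]$ and the $X_i$ are generic diagonal matrices. A {\it word} is a monomial of $F$, and $|w|$ is its length. Let $F_+$ be the span of the nonempty words. In Sections 2--4, $r(n)$ stands for $r'(n)$ in the diagonal case. We usually omit $m$ from the notation.

Let $R_n$ be the algebra generated by the traces of words in the $X_i$. Let $A_n$ be the $R_n$-algebra generated by the $X_i$; we identify a word with its value in $A_n$. The trace $\tr:A_n\to R_n$ is $R_n$-linear, and $\tr(1)=n$.

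Let $P=\Sym(F_+/[F,F])$, and let $t:F_+\to P$ be the natural map. Grade $P$ by $\deg t(w)=|w|$, and let $\mm$ be the ideal spanned by elements of positive degree. Let $I_n$ be the kernel of the surjection
$$P\to R_n,\qquad t(w)\mapsto\tr(w).$$
For $a_1,\ldots,a_k\in F_+$, define $\Lambda_k(a_1,\ldots,a_k)\in P$ by (\ref{eq:Lambda}), with $t$ in place of $\tr$. It is symmetric and multilinear. The ideal $I_n$ is generated by the values of $\Lambda_{n+1}$. In the general case this is the theorem of Procesi and Razmyslov; for the diagonal case see \cite{Do09}.

Sorting permutations by the image, or by the preimage, of the first index gives the {\it expansions at $c$}:
\begin{align}
\Lambda_{k+1}(c,a_1,\ldots,a_k)&=t(c)\Lambda_k(a_1,\ldots,a_k)-\sum_{i=1}^k\Lambda_k(a_1,\ldots,ca_i,\ldots,a_k)\label{eq:left}\\
&=t(c)\Lambda_k(a_1,\ldots,a_k)-\sum_{i=1}^k\Lambda_k(a_1,\ldots,a_ic,\ldots,a_k).\label{eq:right}
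\end{align}
In particular $I_n\subseteq I_{n-1}$.

\begin{lem}\label{lem:Z}
Let $S\to R_n$ be the surjection from a polynomial ring given by a minimal homogeneous generating set, and let $\mathfrak{a}$ be its kernel. Then, as graded spaces,
$$\mathfrak{a}/S_+\mathfrak{a}\cong Z_n:=(I_n\cap\mm^2)/\mm I_n.$$
Hence $r(n)$ is the supremum, over all $m$, of the degrees in which $Z_n\ne0$.
\end{lem}

\begin{proof}
Lift the generators to homogeneous elements of $P$. Their classes form a basis of $\mm/(\mm^2+I_n)$. Complete them to a basis of $\mm/\mm^2$ by a set $Y$ of homogeneous elements of $I_n$. Then $P=S\otimes K[Y]$ and $I_n=\mathfrak{a}P+YP$, where $\mathfrak{a}\subseteq S_+^2$ by minimality. So $I_n\cap\mm^2=\mathfrak{a}P+Y\mm$ and $\mm I_n=\mathfrak{a}\mm+Y\mm$. The quotient is $\mathfrak{a}/S_+\mathfrak{a}$.
\end{proof}

\begin{nota}
Write $[a_1,\ldots,a_n]$ for the product of $a_1,\ldots,a_n$ in $\Sym^n(F_+)$. Let $H_n$ be the quotient of $\Sym^n(F_+)$ by the span of the elements
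\begin{equation}\label{eq:Hrel}
\sum_{i=1}^n[a_1,\ldots,ca_i,\ldots,a_n],\qquad\sum_{i=1}^n[a_1,\ldots,a_ic,\ldots,a_n],
\end{equation}
for $c,a_1,\ldots,a_n\in F_+$. It is graded by total length. Let $\delta(n)$ be the supremum, over all $m$, of the degrees in which $H_n\neq0$.
\end{nota}

The next lemma says that $H_n$ is the space of minimal generators of the kernel of $R_n\to R_{n-1}$.

\begin{lem}\label{lem:H}
For $n\ge2$, the map $[a_1,\ldots,a_n]\mapsto\Lambda_n(a_1,\ldots,a_n)$ induces an isomorphism
$$H_n\cong I_{n-1}/(I_n+\mm I_{n-1}).$$
\end{lem}

\section{Chopping up words}

Fix $n\ge2$. Abbreviate $R_n,A_n,I_n$ to $R,A,I$, and let $R_+$ be the image of $\mm$ in $R$.

\begin{defn}
Call $u\in A$ {\it choppable} if it lies in the two-sided ideal $R_+A$. A {\it chopping} of $u$ is an expression $u=\sum_if_iu_i$ with $f_i\in R_+$ and $u_i\in A$.

Let $N$ be the least integer such that, for all $m$, every word of length $N$ is choppable.
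\end{defn}

By the Cayley--Hamilton theorem, $a^n$ is choppable for each $a\in F_+$. In the general case, the positive part of $A/R_+A$ is the relatively free algebra for the identity $x^n=0$ \cite{Pr76,Ra74,Fo91}, so $N=N(n)$. In the diagonal case $N=n$. Indeed, monomials of degree $n$ are combinations of $n$-th powers of linear forms, while for $m=1$ the powers $1,X_1,\ldots,X_1^{n-1}$ form an $R$-basis of $A$. In both cases $N\ge2$.

A choppable word has a chopping in which the $u_i$ are words, possibly empty, and each $f_iu_i$ has the same degree in every letter as the given word. We always use such choppings for words.

\begin{exmp}
For $n=2$ and traceless matrices $x,y,z$, the Cayley--Hamilton theorem gives
$$2xyz=\tr(yz)x-\tr(xz)y+\tr(xy)z+\tr(xyz)\cdot1.$$
This is the model for the chopping of arcs of degree $3$ in \cite{Ch22}.
\end{exmp}

The following lemma is well known.

\begin{lem}\label{lem:gen}
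The algebra $R$ is generated in degree $\le N$. If $m\ge N$, then $\tr(x_1\cdots x_N)\notin R_+^2$.
\end{lem}

\begin{proof}
A word of length $>N$ has the form $uv$ with $|u|=N$ and $v$ nonempty. Chopping $u$ gives $\tr(uv)=\sum_if_i\tr(u_iv)\in R_+^2$.

Suppose $\tr(x_1\cdots x_N)\in R_+^2$. Taking multilinear parts, we can write it as $\sum_if_i\tr(u_ix_N)$, where $f_i\in R_+$ and the words $u_i$ do not involve $x_N$, nor do the $f_i$. The trace form is nondegenerate, both on all matrices and on diagonal matrices. Hence $x_1\cdots x_{N-1}=\sum_if_iu_i$. By substitution every word of length $N-1$ is choppable, contrary to the choice of $N$.
\end{proof}

\begin{nota}
Let $Q=\mm^2/\mm I$. For $f,g\in R_+$, choose lifts in $\mm$, and let $f*g\in Q$ be the class of their product. It does not depend on the lifts. The operation $*$ is bilinear, and
\begin{equation}\label{eq:star}
f*g=g*f,\qquad (fh)*g=f*(hg)\qquad(f,g\in R_+,\ h\in R).
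\end{equation}
The natural map $Q\to R$ sends $f*g$ to $fg$, and its kernel is $Z_n$.
\end{nota}

The next lemma is the counterpart of Chen's comparison of two disjoint arcs.

\begin{lem}\label{lem:two}
Let $u,v\in A$ have choppings $u=\sum_if_iu_i$ and $v=\sum_jg_jv_j$. Then
\begin{equation}\label{eq:two}
\sum_if_i*\tr(u_iv)=\sum_jg_j*\tr(uv_j).
\end{equation}
The common value, denoted by $\langle u,v\rangle$, depends only on $u$ and $v$. Its image in $R$ is $\tr(uv)$, and
$$\langle u,v\rangle=\langle v,u\rangle,\qquad\langle ua,v\rangle=\langle u,av\rangle\qquad(a\in A).$$
\end{lem}

\begin{proof}
By (\ref{eq:star}),
$$\sum_if_i*\tr(u_iv)=\sum_{i,j}f_i*\big(g_j\tr(u_iv_j)\big)=\sum_{i,j}g_j*\big(f_i\tr(u_iv_j)\big)=\sum_jg_j*\tr(uv_j).$$
The left side does not involve the chopping of $v$, and the right side does not involve that of $u$. So the value depends on neither. Its image in $R$ is clearly $\tr(uv)$. Symmetry follows from (\ref{eq:two}) and $\tr(uv_j)=\tr(v_ju)$. Finally, $ua=\sum_if_i(u_ia)$ is a chopping, so $\langle ua,v\rangle$ and $\langle u,av\rangle$ both equal $\sum_if_i*\tr(u_iav)$.
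\end{proof}

\begin{lem}\label{lem:cyclic}
Let $w$ be a word of length $d>2N$. Write $w=uv$ with $|u|,|v|\ge N$. Then $\langle u,v\rangle$ depends only on $t(w)$.
\end{lem}

\begin{proof}
First regard $w$ as a sequence of letters. By the last identity of Lemma \ref{lem:two}, the value does not depend on where the sequence is cut. Since $d>2N$, we can write $w=xu'v'$ with $x$ a letter and $|u'|,|v'|\ge N$. Then
$$\langle xu',v'\rangle=\langle v',xu'\rangle=\langle v'x,u'\rangle=\langle u',v'x\rangle.$$
So the value is invariant under rotation, which settles the general case. In the diagonal case $A$ is commutative and $|u|\ge2$, so the value is also invariant under exchanging the first two letters. Hence it is invariant under all permutations of the letters.
\end{proof}

\begin{defn}
Let $d>2N$. The space $P_d$ is the direct sum of $(\mm^2)_d$ and the space with basis the distinct elements $t(w)$, $|w|=d$. The {\it chopping-up map} is the linear map $\varepsilon:P_d\to Q$ which is the quotient map on $(\mm^2)_d$, and which satisfies
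$$\varepsilon(t(uv))=\langle u,v\rangle\qquad\text{for words $u,v$ with }|u|,|v|\ge N,\ |uv|=d.$$
\end{defn}

\section{Properties of the chopping-up map}

In the next three lemmas, fix $d>2N$. For nonempty words $a_0,\ldots,a_n$ of total length $d$, put
$$\Phi(a_0,\ldots,a_n)=\varepsilon\big(\Lambda_{n+1}(a_0,\ldots,a_n)\big)\in Q.$$
This is symmetric in its arguments.

\begin{lem}\label{lem:criterion}
If $\Phi$ vanishes identically, then $(Z_n)_d=0$.
\end{lem}

\begin{proof}
The space $I_d$ is spanned by $(\mm I)_d$ and the values of $\Lambda_{n+1}$ on words of total length $d$. The map $\varepsilon$ kills $(\mm I)_d$, so the hypothesis gives $\varepsilon(I_d)=0$. On $(I\cap\mm^2)_d$, the map $\varepsilon$ is the quotient map onto $(Z_n)_d$.
\end{proof}

An identity containing a long word can be handled by chopping inside that word.

\begin{lem}\label{lem:long}
If some $a_i$ has length $\ge N$, then $\Phi(a_0,\ldots,a_n)=0$.
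\end{lem}

\begin{proof}
By symmetry we may assume $a_0=ub$, where $|u|=N$ and $b$ is a word, possibly empty. Take a chopping $u=\sum_if_iu_i$.

For a permutation $\sigma$ of $\{0,\ldots,n\}$, write the corresponding product in (\ref{eq:Lambda}) as $t(a_0c_\sigma)p_\sigma$. Here the word $a_0c_\sigma$ comes from the cycle through $0$, and $p_\sigma\in P$ comes from the other cycles. Let $\bar p_\sigma$ be the image of $p_\sigma$ in $R$. We claim that
\begin{equation}\label{eq:term}
\varepsilon\big(t(a_0c_\sigma)p_\sigma\big)=\sum_if_i*\big(\tr(u_ibc_\sigma)\,\bar p_\sigma\big).
\end{equation}
If $\sigma$ has a single cycle, then $p_\sigma=1$ and $|bc_\sigma|=d-N\ge N$. The left side is $\langle u,bc_\sigma\rangle$, and (\ref{eq:term}) is its definition. Otherwise $p_\sigma\in\mm$, and the left side is
$$\tr(a_0c_\sigma)*\bar p_\sigma=\sum_i\big(f_i\tr(u_ibc_\sigma)\big)*\bar p_\sigma.$$
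Then (\ref{eq:term}) follows from (\ref{eq:star}).

Summing (\ref{eq:term}) with signs gives
$$\Phi(a_0,\ldots,a_n)=\sum_if_i*\Big(\sum_\sigma\sgn(\sigma)\tr(u_ibc_\sigma)\,\bar p_\sigma\Big).$$
The inner sum is the expression (\ref{eq:Lambda}) evaluated on the $n+1$ matrices $u_ib,a_1,\ldots,a_n$. It vanishes, since the fundamental identity holds for arbitrary $n\times n$ matrices, including the identity matrix.
\end{proof}

\begin{rmk}
Lemmas \ref{lem:criterion} and \ref{lem:long} already give $r(n)\le\max\{2N,(n+1)(N-1)\}$. In the general case this is $6$ for $n=2$, but $20$ for $n=3$. The next lemma deals with identities whose words are all short.
\end{rmk}

\begin{lem}\label{lem:short}
If $\Phi$ does not vanish identically, then $(H_n)_{d-e}\ne0$ for some $e\le N-1$.
\end{lem}

\begin{proof}
Among all words occurring in a tuple on which $\Phi$ is nonzero, choose one, say $b$, of maximal length $e$. By Lemma \ref{lem:long}, $e\le N-1$. Define a nonzero linear map
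$$h:\Sym^n(F_+)_{d-e}\to Q,\qquad h[a_1,\ldots,a_n]=\Phi(b,a_1,\ldots,a_n).$$
It suffices to show that $h$ kills the elements (\ref{eq:Hrel}) of degree $d-e$.

Let $c,a_1,\ldots,a_n$ be nonempty words of total length $d-e$, and put
$$y=\Lambda_{n+2}(b,c,a_1,\ldots,a_n)\in P_d.$$
Expand $y$ at $b$, using (\ref{eq:left}). The first term lies in $\mm I$. Every other term is a value of $\Lambda_{n+1}$ with an argument $bc$ or $ba_i$, of length $>e$. By the maximality of $e$, we get $\varepsilon(y)=0$.

Now expand $y$ at $c$. The first term again lies in $\mm I$, and the term with argument $cb$ is killed by $\varepsilon$, as $|cb|>e$. What remains is
$$0=\varepsilon(y)=-\sum_{i=1}^nh[a_1,\ldots,ca_i,\ldots,a_n].$$
Expanding at $c$ by (\ref{eq:right}) instead gives $\sum_ih[a_1,\ldots,a_ic,\ldots,a_n]=0$.
\end{proof}

\begin{lem}\label{lem:delta}
$\delta(n)\le\max\{N,r(n-1)\}$.
\end{lem}

\begin{proof}
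Let $y\in I_{n-1}$ be homogeneous of degree greater than both $N$ and $r(n-1)$. By Lemma \ref{lem:gen}, there is $z\in I_n$ of the same degree with $y-z\in\mm^2$. Since $I_n\subseteq I_{n-1}$, we have $y-z\in I_{n-1}\cap\mm^2$. By Lemma \ref{lem:Z}, $y-z\in\mm I_{n-1}$. Thus $y\in I_n+\mm I_{n-1}$, and Lemma \ref{lem:H} gives the assertion.
\end{proof}

In degree exactly $2N$, the rotation argument of Lemma \ref{lem:cyclic} is not available. Its failure produces a minimal relation.

\begin{lem}\label{lem:sharp}
If $m\ge2N$, then $(Z_n)_{2N}\ne0$.
\end{lem}

\begin{proof}
Put
$$u=x_1\cdots x_N,\quad v=x_{N+1}\cdots x_{2N},\quad u'=x_2\cdots x_{N+1},\quad v'=x_{N+2}\cdots x_{2N}x_1.$$
Since $\tr(uv)=\tr(u'v')$, the element $\zeta=\langle u,v\rangle-\langle u',v'\rangle$ lies in $Z_n$. We show that $\zeta\ne0$.

Grade $R$ by the degrees in the separate letters. By Lemma \ref{lem:gen}, there is a linear form $\chi$ on $R_+/R_+^2$ with $\chi(\tr u)=1$ which vanishes outside the multidegree of $u$. Choose $\chi'$ likewise for $v$. Since $\mm^2/\mm^3\cong\Sym^2(\mm/\mm^2)$, there is a linear form $\psi$ on $\mm^2$ with
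$$\psi(yz)=\chi(\bar y)\chi'(\bar z)+\chi'(\bar y)\chi(\bar z)\qquad(y,z\in\mm),$$
where bars denote images in $R$. It kills $\mm I$, so it descends to $Q$.

Take a chopping $u=f_0\cdot1+\sum_{i\ge1}f_iu_i$, with the $u_i$ nonempty words. For $i\ge1$ we have $\deg f_i<N$, so $\chi(f_i)=\chi'(f_i)=0$. Therefore
$$\psi\langle u,v\rangle=\psi(f_0*\tr v)=\chi(f_0).$$
Taking the trace of the chopping gives $\tr u\equiv nf_0\pmod{R_+^2}$, so $\psi\langle u,v\rangle=1/n$.

The coefficients in a chopping of $u'$ involve only $x_2,\ldots,x_{N+1}$. They involve neither $x_1$ nor $x_{2N}$, because $N\ge2$. Hence both $\chi$ and $\chi'$ kill them, and $\psi\langle u',v'\rangle=0$. So $\psi(\zeta)=1/n\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{thm}\label{thm:bound}
In both the general and the diagonal case, for $n\ge2$,
$$2N\le r(n)\le\max\{2N,\ N-1+r(n-1)\}.$$
\end{thm}

\begin{proof}
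The lower bound is Lemma \ref{lem:sharp}. Suppose $(Z_n)_d\ne0$ for some $m$ and some $d>2N$. By Lemmas \ref{lem:criterion} and \ref{lem:short}, $d\le N-1+\delta(n)$. By Lemma \ref{lem:delta},
$$d\le N-1+\max\{N,r(n-1)\}.$$
Since $d>2N$, the maximum cannot be $N$. Hence $d\le N-1+r(n-1)$.
\end{proof}

From now on $r(n)$ refers to the general case, and $r'(n)$ to the diagonal case.

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
The first assertion is Theorem \ref{thm:bound} with $N=N(n)$. Using $r(1)=0$ and (\ref{eq:N}), we find in turn
$$r(2)=6,\qquad 12\le r(3)\le\max\{12,5+6\},\qquad 20\le r(4)\le\max\{20,9+12\}.$$
Also $r(n)\ge2N(n)\ge n(n+1)$.

Put $s_n=1^2+\cdots+n^2=n(n+1)(2n+1)/6$. We have $r(3)\le s_3=14$ and $r(4)\le s_4=30$. For $n\ge5$ we have $2n^2\le s_n$, so by induction
$$r(n)\le\max\{2n^2,\ n^2-1+s_{n-1}\}\le s_n.\qedhere$$
\end{proof}

For part (b) we need elements of high degree in $H_n$.

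\begin{lem}\label{lem:res}
Let $m\ge2$, and put $\nu_m=m!\,(1+\frac12+\cdots+\frac1m)$. If $k=\lfloor(n+1)/\nu_m\rfloor\ge1$, then
$$r'(n)\ge n+1+k\,(m\cdot m!-\nu_m).$$
\end{lem}

\begin{proof}
Work in the diagonal case, with $m$ variables. Write $a\in F_+$ as $a^{(1)}+a^{(2)}+\cdots$, with $a^{(j)}$ a form of degree $j$. Give the coefficients of $a^{(j)}$ {\it weight} $j$. Consider the resultant
$$f(a)=\Res\big(a^{(1)},a^{(2)},\ldots,a^{(m)}\big).$$
We use the following standard properties \cite{Jo91}. The resultant is a nonzero polynomial, homogeneous of degree $m!/j$ in the coefficients of $a^{(j)}$. It does not change when one adds to $a^{(j)}$ a homogeneous multiple, of degree $j$, of another $a^{(i)}$.

Thus $f$ has degree $\nu_m$ and weight $m\cdot m!$. For $c\in F_+$ and $\tau\in K$, the component of degree $j$ of $(1+\tau c)a$ is
$$a^{(j)}+\tau\sum_{i<j}c^{(j-i)}a^{(i)}.$$
Making these replacements for $j=m,m-1,\ldots,2$ in turn shows that $f((1+\tau c)a)=f(a)$. The coefficient $\ell(a)$ of $x_1$ in $a$ has the same invariance, and has degree $1$ and weight $1$.

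So $g=f^k\ell^{\,n+1-k\nu_m}$ is a nonzero invariant polynomial, of degree $n+1$ and weight
$$d=n+1+k\,(m\cdot m!-\nu_m).$$
Its polarization is a nonzero linear form $h$ on $\Sym^{n+1}(F_+)$, supported in degree $d$. Differentiating $g((1+\tau c)a)$ at $\tau=0$ gives $h[ca,a,\ldots,a]=0$. Polarizing in $a$, we see that $h$ kills the elements (\ref{eq:Hrel}), with $n+1$ in place of $n$. Hence $(H_{n+1})_d\ne0$.

By Lemma \ref{lem:delta} applied to $n+1$, we get $d\le\max\{n+1,r'(n)\}$. Since $\nu_m<m\cdot m!$, we have $d>n+1$. Hence $r'(n)\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
Theorem \ref{thm:bound} with $N=n$ gives $r'(2)=4$, $r'(3)=6$, and
$$r'(n)\le\max\{2n,\ n-1+r'(n-1)\}.$$
Since $2n\le\frac{n(n-1)}2+3$ for $n\ge3$, the upper bound follows by induction.

We have $\nu_5=120+60+40+30+24=274$. So Lemma \ref{lem:res} gives $r'(273)\ge5\cdot5!=600$.

For large $n$, let $m$ be the largest integer with $\nu_m\le n+1$. Then $k\ge(n+1)/(2\nu_m)$, and Lemma \ref{lem:res} gives
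$$r'(n)\ge\frac{n+1}{2}\cdot\frac{m}{1+\frac12+\cdots+\frac1m}.$$
By Stirling's formula $m\sim\log n/\log\log n$, so $1+\frac12+\cdots+\frac1m\sim\log\log n$. This proves the asymptotic bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) Let $P'\subseteq P$ be generated by the $t(w)$ with $|w|\le B$. Note that $B\ge r(n)\ge2N(n)$. In the notation of the proof of Lemma \ref{lem:Z}, $P'=S\otimes K[Y']$, where $Y'$ consists of the elements of $Y$ of degree $\le B$. So $P'\to R_n$ is surjective, and its kernel is generated by $\mathfrak{a}$ and $Y'$, hence in degree $\le B$. In these degrees $P'$ coincides with $P$, and $I_n$ is spanned by multiples of the identities (\ref{eq:fund}) of degree $\le B$.

(b) The coordinate ring of ${\rm SL}_n^m$ is obtained from that of $m$-tuples of matrices by imposing $\det X_i=1$. The determinants are invariant, and ${\rm SL}_n$ is linearly reductive. So the ring of invariants is
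$$R_{n,m}/(\det X_1-1,\ldots,\det X_m-1).$$
Choose a minimal generating set of $R_{n,m}$ consisting of traces of words. The minimal relations can then be taken homogeneous in each letter. Such a relation has degree $\le r(n)$, so it involves at most $r(n)$ letters.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:H} in the diagonal case}

\begin{proof}
Here $R_n=(F^{\otimes n})^{\mathfrak{S}_n}$, and $t(c)$ maps to $\sum_i1\otimes\cdots\otimes c\otimes\cdots\otimes1$. The map $R_n\to R_{n-1}$ applies the augmentation of $F$ to the last factor. By symmetry, its kernel is
$$I_{n-1}/I_n=(F_+^{\otimes n})^{\mathfrak{S}_n}\cong\Sym^n(F_+).$$
The image of $\Lambda_n(a_1,\ldots,a_n)$ is the mixed discriminant of $n$ diagonal matrices, namely $\sum_\sigma a_{\sigma(1)}\otimes\cdots\otimes a_{\sigma(n)}$. We let this correspond to $[a_1,\ldots,a_n]$. Multiplication by $t(c)$ then sends $[a_1,\ldots,a_n]$ to $\sum_i[a_1,\ldots,ca_i,\ldots,a_n]$. Since the $t(c)$ generate $\mm$, the lemma follows.
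\end{proof}

\subsection{Proof of Lemma \ref{lem:H} in the general case}

We use the following theorem of Lascoux \cite{La78}; see also Kurano \cite{Ku89}.

\begin{thm}\label{thm:Lascoux}
Let $(z_{ij})$ be a generic matrix over $K$. The module of $K[z_{ij}]$-linear relations among its $n\times n$ minors is generated by relations whose coefficients are linear forms.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:H}]
Let $M=P\otimes\Sym^n(F_+)$, and consider the surjection
$$\mu:M\to I_{n-1},\qquad p\otimes[a_1,\ldots,a_n]\mapsto p\,\Lambda_n(a_1,\ldots,a_n).$$
Let $M'$ be the $P$-submodule generated by the elements
\begin{align*}
L(c;a_1,\ldots,a_n)&=t(c)\otimes[a_1,\ldots,a_n]-\sum_i1\otimes[a_1,\ldots,ca_i,\ldots,a_n],\\
L'(c;a_1,\ldots,a_n)&=t(c)\otimes[a_1,\ldots,a_n]-\sum_i1\otimes[a_1,\ldots,a_ic,\ldots,a_n].
\end{align*}
By (\ref{eq:left}) and (\ref{eq:right}), $\mu(M')=I_n$. By definition, $M/(M'+\mm M)=H_n$. So it suffices to prove $\ker\mu\subseteq M'$.

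All these spaces are polynomial functors of the span of the letters. As the characteristic is $0$, it is enough to take $m=d$ arbitrary and prove the inclusion for the parts that are multilinear in $x_1,\ldots,x_d$.

\medskip
{\bf Step 1.} We translate the problem into one about minors.

Let $(z_{ij})$ be a generic $d\times d$ matrix. Grade $K[z_{ij}]$ by $\mathbb{Z}^d\times\mathbb{Z}^d$, according to rows and columns, and let $\mathbf{1}=(1,\ldots,1;1,\ldots,1)$. A multilinear product of traces corresponds to the permutation $\sigma$ such that $x_{\sigma(i)}$ follows $x_i$ cyclically. Associate to it the monomial $\prod_iz_{i\sigma(i)}$. This identifies the multilinear part of $P$ with the component of $K[z_{ij}]$ of degree $\mathbf{1}$.

For a nonempty word $a$, let $\partial_-a$ and $\partial_+a$ be the indices of its first and last letters. Let $p\otimes[a_1,\ldots,a_n]$ be multilinear, with $p$ a product of traces and the $a_k$ words. Let $\omega$ be the product of those $z_{ij}$ for which $x_j$ follows $x_i$, either inside some $a_k$ or cyclically inside a factor of $p$. Then
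$$p\,\Lambda_n(a_1,\ldots,a_n)=\omega\cdot\det\big(z_{\partial_+a_k,\,\partial_-a_l}\big)_{1\le k,l\le n}.$$

Conversely, suppose the product of a monomial $\omega$ and an $n\times n$ minor has degree $\mathbf{1}$. Draw an arrow $i\to j$ for each factor $z_{ij}$ of $\omega$. The resulting graph on $\{1,\ldots,d\}$ consists of cycles and $n$ paths, some of which may be single vertices. The paths start at the columns of the minor and end at its rows. This recovers $p$ and $a_1,\ldots,a_n$.

So the multilinear part of $M$ is identified with the component of degree $\mathbf{1}$ of the free $K[z_{ij}]$-module on the $n\times n$ minors. Under this identification, $\mu$ is the evaluation map.

\medskip
{\bf Step 2.} We show that each relation of degree $\mathbf{1}$ lies in $M'$.

By Theorem \ref{thm:Lascoux}, it suffices to treat $\omega\lambda$, where $\omega$ is a monomial and $\lambda$ is a multihomogeneous relation with linear coefficients. Since $\omega\lambda$ has degree $\mathbf{1}$, the relation $\lambda$ involves $n+1$ distinct rows and $n+1$ distinct columns. As in Step 1, $\omega$ determines a product of traces $p$ and words $a_0,\ldots,a_n$. The rows of $\lambda$ are the $\partial_+a_k$, and its columns are the $\partial_-a_l$.

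Put $y_{kl}=z_{\partial_+a_k,\,\partial_-a_l}$ for $0\le k,l\le n$. Let $C_{kl}$ be the generator of the free module, taken with the appropriate sign, that represents the $(k,l)$ cofactor of the matrix $(y_{kl})$. Then
$$\lambda=\sum_{k,l}\gamma_{kl}\,y_{kl}C_{kl}\qquad(\gamma_{kl}\in K),$$
and its evaluation is
$$\sum_\sigma\sgn(\sigma)\Big(\sum_k\gamma_{k\sigma(k)}\Big)\prod_ky_{k\sigma(k)}.$$
Hence $\sum_k\gamma_{k\sigma(k)}=0$ for every $\sigma$. Comparing two permutations that differ by a transposition gives $\gamma_{kl}+\gamma_{k'l'}=\gamma_{kl'}+\gamma_{k'l}$. So $\gamma_{kl}=\alpha_k+\beta_l$ for some scalars $\alpha_k,\beta_l$. Therefore $\lambda$ is a linear combination of the row expansions $\sum_ly_{kl}C_{kl}$ and the column expansions $\sum_ky_{kl}C_{kl}$.

Under the identification of Step 1, the element $\omega y_{kk}C_{kk}$ is
$$p\,t(a_k)\otimes[a_0,\ldots,\widehat{a_k},\ldots,a_n].$$
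For $k\ne l$, the element $\omega y_{kl}C_{kl}$ is $-p\otimes[a_ka_l,\ldots]$, where the dots stand for the $a_j$ with $j\ne k,l$. Consequently
\begin{align*}
\omega\sum_ly_{kl}C_{kl}&=p\,L(a_k;a_0,\ldots,\widehat{a_k},\ldots,a_n),\\
\omega\sum_ky_{kl}C_{kl}&=p\,L'(a_l;a_0,\ldots,\widehat{a_l},\ldots,a_n).
\end{align*}
Both lie in $M'$, so $\omega\lambda\in M'$.
\end{proof}

\end{document}
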